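\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bs}{^{\circledast}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\at}{\mathord{@}}
\newcommand{\tick}{\surd}

\title{No Equational Axiomatization of Bounded Star Height\\
for Regular Expressions Modulo Bisimilarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krob (1991) showed that regular languages can be axiomatized without a fixed-point rule, by finitely many classical equations and one equation for each finite group. Each of these equations has a side of star height at most one. For regular expressions interpreted as processes, Milner's proof system with a fixed-point rule is now known to be complete, but no counterpart of Krob's theorem has been found.

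This paper shows that there is none. Every complete set of equations for bisimilarity contains equations in which \emph{both} sides have arbitrarily large star height. This holds already for 1-free expressions over five actions. It holds for every equivalence between bisimilarity and simulation equivalence, strong or weak, and it persists after finitely many further regular operators have been added. By the same method we prove that expressions with 1 but without 0 have no finite equational axiomatization. Hence the Kleene star is finitely based modulo bisimilarity exactly when both constants are absent.
\end{abstract}

\section{Introduction}\label{sec:intro}

The laws of regular expressions have been axiomatized in two ways. Salomaa \cite{Sal} gave a complete proof system for language equivalence that consists of finitely many equations and a fixed-point rule. Finitely many equations alone do not suffice \cite{Red,Con}. But Conway \cite{Con} conjectured, and Krob \cite{Kro} proved, that the rule can be traded for one equation per finite group. A group equation states that a certain complicated expression equals $(x_1+\dots+x_n)^*$. Let us call the smaller of the star heights of its two sides the \emph{height} of an equation. Then regular languages have an equational axiomatization of height one.

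Milner \cite{Mil} interpreted regular expressions as processes modulo bisimilarity, and asked whether the adaptation of Salomaa's system to this semantics is complete. Grabmayer and Fokkink \cite{GF} proved this for 1-free expressions, and Grabmayer \cite{Gra} for all expressions. So the analogue of Salomaa's theorem holds.

Less is known about purely equational reasoning. Without the constants $0$ and $1$, finitely many equations suffice \cite{FZ}. Corradini, De Nicola, and Labella \cite{CDL} extended this result to expressions with $1$, under a hereditary non-empty-word restriction on iterated subterms. With $0$ there is no finite axiomatization \cite{Sew}, and there is none for the semantics from ready simulation to completed traces \cite{AFI}. These negative results rest on cycles of prime length, as does the one for languages, and so they leave room for a theorem like Krob's. There is further reason to expect one. For the larger class of $\mu$-expressions, which denote all finite-state processes, group equations do yield complete axiomatizations of bisimilarity and of simulation \cite{BET,Esi99,Esi00}.

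In this paper we prove that regular expressions as processes nevertheless have \emph{no equational axiomatization of bounded height} (Thm.~\ref{thm:main}). For every $k$ we construct two bisimilar, deterministic, 1-free expressions over five actions whose equality does not follow from the set of all sound equations of height at most $k$. It does not even follow from all inequations of height at most $k$ that are sound for simulation. Therefore the result applies to all branching-time semantics at once (Cor.~\ref{cor:spectrum}). It also survives the addition of any finite number of operators that are defined by finite automata, such as multi-exit iterations \cite{AF}.

We also show that unrestricted expressions with $1$ and without $0$ are not finitely based (Thm.~\ref{thm:one}). To our knowledge this was the remaining open case of the finite basis problem for the Kleene star modulo bisimilarity.

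The proof of the first result runs as follows (see Sect.~\ref{sec:anticipated} for more detail). We take a process graph $C$, and a larger bisimilar graph $D$ that remembers some history. Both are expressible. However, the graph of \emph{pairs} of distinct bisimilar vertices of $D$ is strongly connected and can be left at several different places, which is impossible for a loop of an expression. An application of an axiom that loses the memory of $D$ has to follow this graph of pairs. The graph cannot be hidden in a term that is substituted for a variable, so the axiom must spell it out. That forces a large star height on both of its sides.

Our starting point was the observation in \cite[Sect.~4]{GF} that the product of two bisimilar expressible graphs may fail to be expressible. There it blocks one proof strategy; here we turn it into a lower bound for all equational proofs. Lem.~\ref{lem:exits} generalizes the orbit property of Br\"uggemann-Klein and Wood \cite{BW}, and is related to the loop conditions in \cite{Mil,GF}. Lem.~\ref{lem:ladder} is a variant of the familiar bound on the cycle rank \cite{Egg} of a path. The plan of exhibiting a property of cycles that weak axioms preserve follows \cite{Sew,AFI}.

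Three routine proofs are given in the appendix.

\section{Preliminaries}\label{sec:prelims}

We define regular operators, the charts of terms, and derivations. We fix an infinite set of \emph{actions} and an infinite set of \emph{variables}. A \emph{letter} is an action or a variable.

\begin{definition}
A \emph{regular operator} of arity $r$ is given by its \emph{template}. This is a finite directed multigraph with an \emph{entry} vertex and a different \emph{exit} vertex, in which each \emph{place} $i\in\{1,\dots,r\}$ labels exactly one edge, and all other edges are \emph{empty}. A place is \emph{looping} if its edge lies on a cycle.

The \emph{standard} operators have the following templates: no edge for $0$; an empty edge from entry to exit for $1$; two parallel edges for $+$; two consecutive edges for $\cdot$; a loop at the entry and an empty edge to the exit for $x^*$; and a loop at the entry and an edge labeled $2$ to the exit for the binary star $x\bs y$.

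A \emph{regular signature} is a finite set of regular operators that includes the standard ones. Its \emph{width} $w\geq 1$ is the largest number of looping places of one of its operators.
\end{definition}

An operator that uses an argument more than once is a substitution instance of one that does not, so nothing is lost by our convention. The standard signature has width~$1$. From now on we fix a regular signature of width $w$.

\emph{Terms} are built from letters and operators. A term is \emph{closed} if it has no variables, and \emph{1-free} if it only uses the operators $0,+,\cdot,{}\bs$. The \emph{star height} $|e|$ is $0$ for letters and constants. The star height of $f(e_1,\dots,e_r)$ is the maximum of $|e_i|+1$ over the looping places $i$ and of $|e_i|$ over the other places.

\begin{definition}
The automaton $G(e)$ of a letter $e$ is one edge, labeled $e$, from entry to exit. The automaton $G(f(e_1,\dots,e_r))$ arises from the template of $f$ by replacing the edge of each place $i$ by an empty edge, followed by $G(e_i)$, followed by an empty edge.

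The \emph{positions} of $e$ are its letter occurrences, that is, the non-empty edges of $G(e)$. We write $p\to q$, and call this an \emph{edge of $e$ with the letter of $q$}, if a path of zero or more empty edges leads from the end of $p$ to the beginning of $q$. A position is \emph{first} if such a path leads to it from the entry, and \emph{last} if such a path leads from it to the exit. The term is \emph{nullable} if such a path leads from the entry to the exit.

The \emph{chart} of $e$ has as vertices the positions and a start vertex. Its transitions are the edges of $e$ and edges from the start vertex to the first positions, labeled by the letters of their targets. The last positions terminate, and the start vertex terminates if $e$ is nullable.
\end{definition}

For the standard operators this is the position automaton \cite{Glu}. It is bisimilar to the chart of derivatives that is used in \cite{Mil,GF}; compare \cite{IY}.

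A \emph{simulation} between two charts is a relation $S$ that relates the start vertices, such that $p'\mathrel S p$ implies: every transition from $p'$ is matched by an equally labeled transition from $p$ with $S$-related target, and $p$ terminates if $p'$ does. It is a \emph{bisimulation} if its converse is a simulation too. We write $e'\lesssim e$ if the chart of $e'$ is simulated by that of $e$. We may and do assume that $S$ relates start vertices only to each other, and positions only to positions with the same letter. A \emph{trace} of a vertex is the label of a finite path from it.

A set of positions is always regarded as a graph, with \emph{all} edges between its members. Its \emph{components} are its strongly connected components. A component is a \emph{bottom} component if no edge leads from it to another member of the set.

Let $L$ be a term and $\sigma$ a substitution, extended by $\sigma(a)=a$ for actions. The \emph{piece} $P_i$ at a position $i$ of $L$ is the image under $\sigma$ of the letter of $i$. The term $L^\sigma$ arises from $L$ by replacing every variable $x$ for which $\sigma(x)$ is nullable by $1+x$. It has the same positions and the same star height as $L$.

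\begin{lemma}\label{lem:comp}
The positions of $L\sigma$ are the pairs $(i,p)$ of a position $i$ of $L$ and a position $p$ of $P_i$. There is an edge $(i,p)\to(j,q)$ if and only if one of the following holds:
\begin{description}[nosep]
\item[\normalfont(inner edge)] $i=j$, and $p\to q$ in $P_i$;
\item[\normalfont(outer edge)] $p$ is last in $P_i$, $i\to j$ in $L^\sigma$, and $q$ is first in $P_j$.
\end{description}
The position $(i,p)$ is first (last) if and only if $i$ is first (last) in $L^\sigma$ and $p$ is first (last) in $P_i$. The term $L\sigma$ is nullable if and only if $L^\sigma$ is.
\end{lemma}

An edge may be of both kinds. We call the positions $(i,p)$ for a fixed $i$ the \emph{copy $i$}. Note that an outer edge from one position of a copy gives rise to an outer edge, with the same target, from every position of that copy that is last in the piece.

\begin{definition}
A \emph{law} is an equation or an inequation between terms. Its \emph{height} is the minimum of the star heights of its two sides. An inequation $l'\leq l$ is \emph{sound for simulation} if $l'\lesssim l$, and an equation is \emph{sound for bisimilarity} if its sides are bisimilar. Here variables are treated as actions.
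\end{definition}

If all closed instances of a law hold, then it is sound in this sense, since its variables can be replaced by fresh actions. An equation counts as two inequations. As is well known, an inequation between closed terms is derivable from a set of laws if and only if its sides are linked by a chain of \emph{steps}
\[
 e'=E[l'\sigma]\;\leq\; E[l\sigma]=e ,
\]
where $l'\leq l$ is one of the laws, $E$ is a closed context with one hole, and $\sigma$ is a closed substitution. For such a step we put $A'=E[l'^{\sigma}]$ and $A=E[l^\sigma]$. Lem.~\ref{lem:comp}, applied to $E[l']$ and $E[l]$, describes $e'$ and $e$ in terms of $A'$, $A$, and the pieces. The positions of $A'$ and $A$ are divided into \emph{context positions}, which they share, and \emph{law positions}.

\begin{lemma}\label{lem:step}
If the law used in a step is sound for simulation (for bisimilarity), then:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
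\item There is a simulation (bisimulation) $S$ from $A'$ to $A$ that relates context positions only to themselves, and law positions only to law positions.
\item The pairs $((i',p),(i,p))$ with $i'\mathrel S i$, and the pair of start vertices, form a simulation (bisimulation) from $e'$ to $e$.
\item The edges between the law positions of $A$ are exactly those of $l^\sigma$, or exactly those of $(l^\sigma)^*$. The same holds for $A'$ and $l'^\sigma$.
\end{enumerate}
\end{lemma}

\section{Exits, hubs, and ladders}\label{sec:structure}

We need three facts about the cycles in a term. They are all proved by structural induction from the following observation. In it we view $f(e_1,\dots,e_r)$ as an instance of $f(x_1,\dots,x_r)$, with the arguments as pieces.

\begin{lemma}\label{lem:obs}
Let $K$ be a strongly connected set of positions of $f(e_1,\dots,e_r)$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
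\item If $K$ contains no outer edge, then it lies in one argument and has the same edges there.
\item Otherwise, for every argument $e_i$ that meets $K$, the place $i$ is looping, and some $k_i\in K$ is a successor of all last positions of $e_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from Lem.~\ref{lem:comp}. For (b), take a closed walk in $K$ that starts in $e_i$ and uses an outer edge. The first outer edge on it starts in $e_i$; let $k_i$ be its target. The outer edges of the walk induce a closed walk in the template through the edge of $i$.
\end{proof}

The first fact says that a loop can be left in at most $w$ ways, as long as only exits count from which termination is possible. Call a set $U$ of positions of $e$ \emph{normed} if every member has a path within $U$, possibly of length zero, to a last position of $e$. For a component $K$ of $U$ and $p\in K$, let $\ex(p)$ consist of the successors of $p$ in $U\setminus K$, together with a symbol $\tick$ if $p$ is last.

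\begin{lemma}[exits]\label{lem:exits}
If $K$ is a component of a normed set $U$, then there are at most $w$ different non-empty sets $\ex(p)$ with $p\in K$.
\end{lemma}

\begin{proof}
This is clear for letters. Let $e=f(e_1,\dots,e_r)$. For every $i$ the part $U_i$ of $U$ in $e_i$ is normed in $e_i$, because a path can take an outer edge, or terminate, only at a last position of $e_i$.

In case (a) of Lem.~\ref{lem:obs}, $K$ is a component of some $U_i$. The sets $\ex(p)$ in $e$ arise from those in $e_i$ by replacing $\tick$ with one fixed set. So the induction hypothesis applies.

In case (b), let $p\in K$ lie in $e_i$, and let $p\to q$ be an inner edge with $q\in U$. Within $U$, the position $q$ reaches a last position of $e_i$, and hence $k_i\in K$. So $q\in K$. Therefore $\ex(p)$ is empty unless $p$ is last in $e_i$, and then it depends only on $i$. There are at most $w$ such places $i$.
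\end{proof}

For $w=1$ this excludes, for example, the double-exit graph in \cite[Sect.~2]{GF}. The second fact will only be used in Sect.~\ref{sec:one}.

\begin{lemma}[hubs]\label{lem:hub}
Let $w=1$. If a strongly connected set $K$ of last positions of a term contains an edge, then some $q\in K$ is a successor of all members of $K$.
\end{lemma}

\begin{proof}
The term is of the form $f(e_1,\dots,e_r)$, and each member of $K$ is last in its argument. In case (a) of Lem.~\ref{lem:obs} use induction. In case (b), $K$ lies in the only looping argument $e_i$, and we take $q=k_i$.
\end{proof}

The third fact is a criterion for large star height.

\begin{definition}
Let $I$ be an interval of $h\geq1$ integers. A \emph{ladder of length $h$} in a term is a non-empty set $X$ of positions, each with a \emph{rank} in $I$, such that:
\begin{enumerate}[label=(L\arabic*),nosep]
\item every edge within $X$ changes the rank by exactly $1$;
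\item every member of rank $r$ has a successor in $X$ of each rank in $\{r-1,r+1\}\cap I$.
\end{enumerate}
\end{definition}

\begin{lemma}[ladders]\label{lem:ladder}
A ladder in a term $e$ has length less than $2(2w+1)^{|e|}$.
\end{lemma}

\begin{proof}
A bottom component of a ladder is a ladder of the same length $h$. So we may assume that $X$ is strongly connected, and that $h\geq2$. Then $e=f(e_1,\dots,e_r)$. In case (a) of Lem.~\ref{lem:obs}, $X$ is a ladder in an argument, and the induction hypothesis applies.

In case (b), $X$ lies in at most $w$ arguments, all of star height at most $|e|-1$. The sources in $e_i$ of outer edges within $X$ have the common successor $k_i$, so by (L1) they have at most two ranks. Delete these at most $2w$ ranks from $I$. At most $2w+1$ intervals remain. The members of $X$ with rank in one such interval $J$ form a ladder without outer edges. A bottom component of it is a ladder of length $|J|$ in a single argument. By induction,
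\[
h\;\leq\;(2w+1)\bigl(2(2w+1)^{|e|-1}-1\bigr)+2w\;=\;2(2w+1)^{|e|}-1 .\qedhere
\]
\end{proof}

\section{The incompleteness proof, anticipated}\label{sec:anticipated}

We now outline how these facts will be used. In Sect.~\ref{sec:witness} we define, depending on a number $n$, deterministic graphs $C$ and $D$, a functional bisimulation from $D$ onto $C$, and 1-free expressions $e_C$ and $e_D$ for the two graphs. A \emph{core} of a term is a strongly connected set of positions within which the whole behavior of $C$ can be carried out. A term is \emph{liftable} if in each of its cores the current position determines a current vertex of $D$. We prove three statements.

\begin{description}[nosep]
\item[(D)] The expression $e_D$ is liftable (Prop.~\ref{prop:ends}).
\item[(C)] The expression $e_C$ is not liftable (Prop.~\ref{prop:ends}).
\item[(P)] In a step $e'\leq e$ by a sound law whose height is small compared with $\log n$, liftability passes from $e$ to $e'$ (Prop.~\ref{prop:preserve}).
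\end{description}

Together they rule out a derivation of $e_C\leq e_D$ from laws of small height.

The work lies in (P). If liftability is lost, then one position of $e'$ is simulated by two positions of $e$ that stand for different vertices of $D$. These positions are the same position in two copies of one piece. We let them run in parallel. Lem.~\ref{lem:exits} shows that the difference between them survives the exit from the piece. The shape of $D$ then implies that, on a long stretch, every single transition crosses from one copy to the next. This produces a ladder on each side of the law, and Lem.~\ref{lem:ladder} applies.

\section{The witnesses, and lifts of their cores}\label{sec:witness}

Let $m=w+1$ and $n\geq4$. We use the $2m+1$ actions $a_1,\dots,a_m,b_1,\dots,b_m,c$.

\begin{definition}
The graph $C$ has a \emph{center} $o$ and vertices $(j,r)$ for $1\leq j\leq m$ and $1\leq r\leq n$. We put $(j,0)=o$, and call the vertices $(j,n)$ \emph{tips}. The transitions are
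\[
(j,r-1)\xrightarrow{a_j}(j,r),\qquad (j,r)\xrightarrow{b_j}(j,r-1),\qquad (j,n)\xrightarrow{c}(j,n-1).
\]
The graph $D$ consists of $m+1$ copies of $C$, called the \emph{sheets} $0,\dots,m$. For each $j\geq1$, the tip $(j,n)$ of sheet $0$ is identified with the tip $(j,n)$ of sheet $j$. From this shared tip, $b_j$ leads only into sheet $0$, and $c$ leads only into sheet $j$. All other transitions are as in $C$, within their sheet.

The start vertices are $o$, and the center of sheet $0$. No vertex terminates. The \emph{level} of a vertex of $D$ is the vertex of $C$ of which it is a copy.
\end{definition}

Both graphs are deterministic and strongly connected, and taking levels is a functional bisimulation. We write $v\cdot y$ for the vertex reached from $v$ by the word $y$.

\begin{example}
For the standard signature we have $m=2$. Then $C$ is a path, and $D$ is a path that is folded twice. The picture shows this for legs of length $3$. Every line stands for transitions in both directions, and only the transitions from the shared tips are labeled.
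\begin{center}
\begin{tikzpicture}[x=1.15cm,y=0.75cm,v/.style={circle,fill,inner sep=1.4pt}]
\foreach \y in {1,2,3}{\draw (-2,\y)--(2,\y);
  \foreach \x in {-2,-1,0,1,2}{\node[v] at (\x,\y){};}}
\node[v] at (-3,2.5){}; \node[v] at (3,1.5){};
\node[v] at (3,3){}; \node[v] at (-3,1){};
\draw (-3,2.5)--node[above]{$c$}(-2,3);
\draw (-3,2.5)--node[below]{$b_1$}(-2,2);
\draw (3,1.5)--node[above]{$b_2$}(2,2);
\draw (3,1.5)--node[below]{$c$}(2,1);
\draw (2,3)--(3,3); \draw (-2,1)--(-3,1);
\node at (4.2,3){sheet $1$}; \node at (4.2,2){sheet $0$}; \node at (4.2,1){sheet $2$};
\node at (-4,2){$D$}; \node at (-4,-0.3){$C$};
\draw (-3,-0.3)--(3,-0.3);
\foreach \x in {-3,-2,-1,0,1,2,3}{\node[v] at (\x,-0.3){};}
\node at (-3,-0.85){$(1,n)$}; \node at (0,-0.85){$o$}; \node at (3,-0.85){$(2,n)$};
\end{tikzpicture}
\end{center}
Every transition weakly preserves the top-to-bottom order of the vertices of a level. So no word permutes the vertices of a level non-trivially: the obstruction that we exploit does not come from a group.
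\end{example}

Each of $C$ and $D$ is a tree with transitions in both directions along every edge. Let $T$ be such a tree, rooted at its start vertex, and let $[v,u]$ be the sum of the labels of the transitions from $v$ to $u$. Put $N(v,z)=z$ if $v$ has no children, and otherwise
\[
N(v,z)=\Bigl(\sum_{u\text{ child of }v}[v,u]\cdot N(u,[u,v])\Bigr)\bs z .
\]
We define the 1-free expression $e_T=N(\text{root},0)$.

\begin{lemma}\label{lem:tree}
The positions of $e_T$ are the transitions of $T$. There is an edge $p\to q$ if and only if $q$ starts where $p$ ends. The first positions are the transitions from the root. There is no last position, and $e_T$ is not nullable. Hence the chart of $e_T$ is deterministic and bisimilar to $T$, and $e_C$ and $e_D$ are bisimilar.
\end{lemma}

A \emph{pair} is a set of two distinct vertices of $D$ with the same level. A word that is enabled at this level either leads the pair to a pair, or \emph{merges} it into one vertex. By $\{\alpha,\beta\}\at v$ we denote the copies of $v$ in the sheets $\alpha$ and $\beta$. We put
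\[
\pi_r=\{0,1\}\at(1,r)\qquad(1\leq r\leq n-1).
\]

\begin{lemma}\label{lem:facts}
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item If $u\cdot x=v\cdot x$ in $C$ for an action $x$, then $u=v$.
\item If all traces of a vertex $u$ of $C$ are traces of a vertex $v$ of $C$, then $u=v$.
\item Every pair is led to every other pair by some word.
\item The action $a_j$ merges $\{0,j\}\at(j,n-1)$. There is no other way in which a single action merges a pair.
\item The word $a_1^{n-r}$ merges $\pi_r$, passing only through the pairs $\pi_r,\dots,\pi_{n-1}$. Some other word merges $\pi_r$ without passing through any of $\pi_{r+1},\dots,\pi_{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(F1) and (F4) are read off the definitions. For (F2), let $y$ lead from $u$ to $(1,n-1)$. This is the only vertex with the trace $a_1c$. So $v\cdot y=u\cdot y$, and (F1) gives $u=v$.

For (F3), note that $\{\alpha,\beta\}\at v$ can be moved to $\{\alpha,\beta\}\at v'$ for every neighbor $v'$ of $v$ in $C$, provided that both are pairs. At a shared tip this is done by choosing between $b_j$ and $c$. So the pairs in two fixed sheets are mutually reachable. For distinct $i,j\geq1$ we have $\{0,j\}\at(i,n)=\{i,j\}\at(i,n)$, and these equalities connect all choices of two sheets.

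The first part of (F5) is clear. For the second, use $b_1^r\,a_2^n\;c\,b_2^{n-1}a_1^n\;b_1^n\,a_2^n$. The prefix $b_1^ra_2^n$ moves $\pi_r$ through the center to $\{0,1\}\at(2,n)$. Then $c\,b_2^{n-1}a_1^n$ moves it in the sheets $\{1,2\}$ to $\{1,2\}\at(1,n)$. Finally $b_1^na_2^n$ moves it in the sheets $\{0,2\}$ until it merges at the shared tip $(2,n)$.
\end{proof}

\begin{definition}
A closed term $e$ is \emph{bounded} if all its traces are traces of $o$. A \emph{core} of a bounded term is a non-empty, strongly connected set $Z$ of reachable positions, with a function $\lev$ from $Z$ to the vertices of $C$, such that: for each $z\in Z$ and each action $x$ enabled at $\lev(z)$, there is an edge $z\to z'$ in $Z$ with letter $x$ and $\lev(z')=\lev(z)\cdot x$.

A \emph{lift} of $Z$ is a function $\lambda$ from $Z$ to the vertices of $D$ such that $\lambda(z)$ has level $\lev(z)$, and $\lambda(z')=\lambda(z)\cdot x$ for every edge $z\to z'$ in $Z$ with letter $x$. The term $e$ is \emph{liftable} if it is bounded and each of its cores has a lift.
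\end{definition}

\begin{lemma}\label{lem:level}
Let a position $z$ of a bounded term be reached by the word $y$, and let all traces of the vertex $v$ of $C$ be traces of $z$. Then $v=o\cdot y$. In particular, $\lev(z')=\lev(z)\cdot x$ holds for \emph{every} edge $z\to z'$ with letter $x$ in a core.
\end{lemma}

\begin{proof}
All traces of $z$ are traces of $o\cdot y$, so (F2) applies. In a core, all traces of $\lev(z)$ are traces of $z$.
\end{proof}

\begin{proposition}\label{prop:ends}
The expression $e_D$ is liftable, and $e_C$ is not.
\end{proposition}

\begin{proof}
Both are bounded. By Lem.~\ref{lem:tree} and Lem.~\ref{lem:level}, mapping a position of $e_D$ to the vertex of $D$ where it ends gives a lift of every core.

All positions of $e_C$ together form a core. Suppose that it has a lift $\lambda$. The image of $\lambda$ is closed under transitions, so it contains the shared tip $(1,n)$, say as $\lambda(z)$. The position for the transition $(1,n-1)\xrightarrow{b_1}(1,n-2)$ is reached from $z$ both by $b_1b_1$ and by $c\,b_1$. So its value under $\lambda$ lies both in sheet $0$ and in sheet $1$. This is impossible at the level $(1,n-2)$.
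\end{proof}

\section{Preservation of lifts under laws of small height}\label{sec:preserve}

We first explain how a strongly connected set is carried across a step $e'\leq e$ by a sound law. Let $A'$, $A$, and $S$ be as in Lem.~\ref{lem:step}. Positions related by $S$ have the same letter, and hence the same piece.

\begin{definition}\label{def:transfer}
Let $Z'$ be a non-empty, strongly connected set of reachable positions of $e'$. Consider the triples $(i',i,p)$ such that $i'\mathrel S i$, $(i',p)\in Z'$, and $(i,p)$ is reachable in $e$. Between such triples we draw
\begin{itemize}[nosep]
\item an inner edge $(i',i,p)\to(i',i,q)$ if $p\to q$ in the piece;
\item an outer edge $(i',i,p)\to(j',j,q)$ if $i'\to j'$ in $A'$, $i\to j$ in $A$, $p$ is last in its piece, and $q$ is first in its piece.
\end{itemize}
A \emph{transfer graph} $W$ of $Z'$ is a bottom component of this graph. Its two \emph{projections} send $(i',i,p)$ to $(i',p)$ and to $(i,p)$. By $Z$ we denote the image of the second projection.
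\end{definition}

Such triples exist by Lem.~\ref{lem:step}(ii). Both projections preserve edges, so $Z$ is a strongly connected set of reachable positions of $e$. Lem.~\ref{lem:comp} and Lem.~\ref{lem:step} also give the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item If $(i',i,p)\in W$, then every inner (outer) edge in $Z'$ from $(i',p)$ is the projection of an inner (outer) edge in $W$ from $(i',i,p)$. Hence $W$ projects onto $Z'$.
\item If $(i',i_1,p),(i',i_2,p)\in W$ with $i_1\neq i_2$, then $i',i_1,i_2$ are law positions.
\item If $S$ is a bisimulation, and no edge of $e'$ leaves $Z'$, then (T1) also holds for all edges of $e$ from $(i,p)$. Hence no edge of $e$ leaves $Z$.
\end{enumerate}

\begin{proposition}\label{prop:preserve}
Let $n\geq 2(2w+1)^{k+1}+2$. Let $e'\leq e$ be a step by a law $l'\leq l$ of height at most $k$ that is sound for simulation. If $e$ is liftable, then so is $e'$.
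\end{proposition}

\begin{proof}
The term $e'$ is bounded, since $e'\lesssim e$. Let $Z'$ be a core of $e'$, and take $W$ and $Z$ as in Def.~\ref{def:transfer}.

For $(i',i,p)\in W$, all traces of $\lev(i',p)$ are traces of $(i,p)$ by (T1). So by Lem.~\ref{lem:level} the vertex $\lev(i',p)$ depends only on $(i,p)$. Taking it as $\lev(i,p)$ makes $Z$ a core of $e$, again by (T1). Let $\lambda$ be a lift of $Z$.

A \emph{split} is a tuple $(i',i_1,i_2,p)$ with $(i',i_1,p),(i',i_2,p)\in W$ and $\lambda(i_1,p)\neq\lambda(i_2,p)$. These two values form the \emph{pair of the split}. If there is no split, then $\lambda$ induces a function on $Z'$, and by (T1) this function is a lift. So we assume that there is a split, and derive a contradiction.

A split can \emph{follow} every action $x$ that is enabled at its level. Indeed, there is an edge with letter $x$ in $Z'$ from $(i',p)$, and we can lift any such edge to both triples by (T1). The result is again a split, unless $x$ merges the pair.

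We note that $Z'$ contains an outer edge. Otherwise the first two coordinates would be constant on $W$, and there would be no split.

\medskip\noindent\emph{Inside one piece.}
Fix $i',i_1,i_2$ that occur together in a split, and let $P$ be their piece. Let $U$ be the set of positions $p$ of $P$ with $(i',i_1,p),(i',i_2,p)\in W$. For $p\in U$ and $h\in\{1,2\}$ put $\lambda_h(p)=\lambda(i_h,p)$. Let
\[
X=\{p\in U : \lambda_1(p)\neq\lambda_2(p)\}\neq\varnothing .
\]
We call the members of $U$ that are last in $P$ \emph{gates}. The following holds.
\begin{enumerate}[label=(U\arabic*)]
\item If $p\in U$, $p\to q$ in $P$, and $(i',q)\in Z'$, then $q\in U$. If moreover $p\notin X$, then $q\notin X$.
\item The set $U$ is normed in $P$.
\item An outer edge in $Z'$ from the copy $i'$ can be taken from every gate. If its letter is $x$, then $\lambda_h(g)\cdot x$ is the same for all gates $g$, for $h=1$ and for $h=2$. All gates have the same level.
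\end{enumerate}
Here (U1) follows from (T1) and the determinism of $D$. For (U2), follow a path in $Z'$ from $(i',p)$ up to its first outer edge, and use (U1). For (U3), lift the outer edge at one gate to an outer edge with target $(j',j_h,q)$ in $W$. Then $(i_h,g)\to(j_h,q)$ is an edge in $Z$ for every gate $g$, so $\lambda_h(g)\cdot x=\lambda(j_h,q)$. Such an outer edge exists, so the levels of the gates agree by (F1).

\medskip\noindent\emph{Claim 1. Some outer edge in $Z'$ from the copy $i'$ has a letter $x$ such that $\lambda_1(g)\cdot x\neq\lambda_2(g)\cdot x$ for the gates $g$.}

Suppose not. Then from every $p\in X$, an action that does not merge the pair of $p$ is followed by an inner edge, to a member of $X$. Let $K$ be a bottom component of $X$ in $P$. By (F3), every pair occurs in $K$. By (U1), $K$ is a component of $U$.

For $j=1,\dots,m$ choose $p_j\in K$ with the pair $\{0,j\}\at(j,n-1)$, and an edge in $Z'$ from $(i',p_j)$ with letter $a_j$. If this edge is inner, then by (F4) it leads to a member of $U\setminus X$, which belongs to $\ex(p_j)$. If it is outer, then $\tick\in\ex(p_j)$. So all $m=w+1$ sets $\ex(p_j)$ are non-empty. By (U2) and Lem.~\ref{lem:exits} there are $j\neq \hat\jmath$ with $\ex(p_j)=\ex(p_{\hat\jmath})$. In both cases, the target of the edge chosen for $p_j$ is therefore also a successor of $(i',p_{\hat\jmath})$. But $a_j$ is not enabled at the level $(\hat\jmath,n-1)$. This contradicts Lem.~\ref{lem:level}, and proves the claim.

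\medskip
By Claim~1 all gates are in $X$. So $U=X$, by (U1) and (U2).

\medskip\noindent\emph{Claim 2. If some $p\in U$ has the pair $\pi_r$, then all gates have the pair $\pi_r$.}

Follow from $p$ a word that merges $\pi_r$. Since $U=X$, this cannot be done by inner edges only. The source of the first outer edge is a gate, and its pair is one of those passed on the way.

With the first word in (F5) we obtain a gate with a pair $\pi_s$, where $s\geq r$. The letter $x$ from Claim~1 does not merge $\pi_s$. So by (F4) it merges no pair of level $(1,s)$. By (U3), $\lambda_1$ and $\lambda_2$ are then constant on the gates, and all gates have the pair $\pi_s$. The second word in (F5) shows that $s\leq r$. This proves the claim.

\medskip
Now let $p\in U$ have the pair $\pi_r$ with $2\leq r\leq n-1$. An inner edge in $Z'$ from $(i',p)$ would lead to a member of $U=X$ with the pair $\pi_{r-1}$ or $\pi_{r+1}$. By Claim~2 the gates would then have two different pairs. As $i',i_1,i_2$ were arbitrary, we have shown:
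\begin{equation}\label{eq:outer}
\text{a split with a pair $\pi_r$, $2\leq r\leq n-1$, can follow actions only by outer edges.}
\end{equation}

\noindent\emph{The ladders.}
Let $Y$ be the set of splits $(i',i_1,i_2,p)$ that have a pair $\pi_r$ with $2\leq r\leq n-1$, and in which $p$ is first in its piece. We call $r$ the rank of the split. By \eqref{eq:outer}, $p$ is also last in its piece. By (F3) there is a split with the pair $\pi_2$, and following $a_1$ from it yields a member of $Y$. From a member of rank $r$, following $a_1$ and $b_1$ leads by outer edges to members of the ranks $r+1$ and $r-1$, whenever these ranks lie between $2$ and $n-1$.

Let $Y_1$ be the set of second coordinates $i_1$ of members of $Y$, with the ranks inherited from $Y$. We check that $Y_1$ is a ladder in $A$.
\begin{itemize}[nosep]
\item Ranks are well defined. If $i_1$ occurs with the positions $p$ and $\tilde p$, then both are last in the piece. So the target of an outer edge in $Z$ from $(i_1,p)$ is also a successor of $(i_1,\tilde p)$. By Lem.~\ref{lem:level} and (F1) the levels agree.
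\item (L1) holds. Let $i_1\to j_1$ in $A$, where $i_1$ and $j_1$ occur with the positions $p$ and $q$. Since $p$ is last and $q$ is first, $(i_1,p)\to(j_1,q)$ is an edge in $Z$. So the two levels are neighbors in $C$.
\item (L2) was shown in the previous paragraph.
\end{itemize}
The same argument with $Z'$ in place of $Z$ shows that the first coordinates of the members of $Y$ form a ladder in $A'$. Both ladders have length $n-2$, and by (T2) they consist of law positions. So Lem.~\ref{lem:step}(iii) and Lem.~\ref{lem:ladder} give
\[
n-2<2(2w+1)^{|l|+1}\qquad\text{and}\qquad n-2<2(2w+1)^{|l'|+1}.
\]
As $\min(|l|,|l'|)\leq k$, this contradicts the choice of $n$.
\end{proof}

\section{Termination in place of deadlock}\label{sec:one}

The expressions $e_C$ and $e_D$ are perpetual loops, and so they need the constant $0$. We now show that optional termination can take over the role of deadlock, far enough to exclude a finite axiomatization. In this section $w=1$.

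Let $n\geq3$ be odd. Put $x_j=a$ for odd $j$ and $x_j=b$ for even $j$, and let
\[
g_n=a,\qquad g_j=x_j\cdot(1+g_{j+1})\quad(1\leq j<n),\qquad h_n=(g_1+b)^* .
\]
For example, $h_3=(a(1+b(1+a))+b)^*$. We number the positions of $g_1$ by $1,\dots,n$, and the remaining occurrence of $b$ by $0$. The successors of $j$ are $0,1,j+1$ if $1\leq j<n$, and they are $0,1$ if $j\in\{0,n\}$. All vertices of the chart terminate and enable both actions. So $h_n$ is bisimilar to $(a+b)^*$.

\begin{definition}
Let $Z$ be a bottom component of the set of reachable positions of a closed term. A \emph{marking} of $Z$ is a letter-preserving function $\mu\colon Z\to\{0,\dots,n\}$ that maps the successors of every $z\in Z$ onto the successors of $\mu(z)$ in $h_n$. The term is \emph{markable} if every such $Z$ has a marking.
\end{definition}

The term $h_n$ is markable, by the identity function. The term $(a+b)^*$ is not: its $a$-position would have to get the mark $1$, which has three successors. We will use repeatedly that a mark $j+1\geq2$ has $j$ as its only predecessor.

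\begin{proposition}\label{prop:mark}
Let $e'\leq e$ be a step by an equation $l'=l$ that is sound for bisimilarity, where $l$ has fewer than $n-1$ positions. If $e$ is markable and bisimilar to $(a+b)^*$, then so is $e'$.
\end{proposition}

\begin{proof}
The terms $e'$ and $e$ are bisimilar by Lem.~\ref{lem:step}. Let $Z'$ be a bottom component of the reachable positions of $e'$. Take $W$ and $Z$ as in Def.~\ref{def:transfer}, for a bisimulation $S$. By (T3), $Z$ is a bottom component too, so it has a marking $\mu$.

This time a \emph{split} is a tuple $(i',i_1,i_2,p)$ with $(i',i_1,p),(i',i_2,p)\in W$ and $\mu(i_1,p)\neq\mu(i_2,p)$. We call $(i_1,p)$ and $(i_2,p)$ its \emph{sides}. If there is no split, then by (T1) and (T3), $\mu$ induces a marking of $Z'$. So assume that there is one.

The two sides of a split have the same letter, whereas $0$ and $n$ do not. So one side has a mark $j$ with $1\leq j<n$. We can \emph{advance} such a side as follows. Take an edge from it to a position with the mark $j+1$. Lift this edge to $W$ by (T3), and match it on the other side by (T1), with an edge of the same kind. The result is again a split, since the other side did not have the mark $j$.

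All reachable positions of $e$ terminate, so they are last in their pieces. An outer edge from one of them can therefore be taken from all reachable positions of the same copy. Hence:
\begin{equation}\label{eq:const}
\parbox{0.85\textwidth}{if a side with the mark $j$ is advanced by an outer edge, then all positions of $Z$ in its copy have the mark $j$.}
\end{equation}

We claim that no advance uses an inner edge. Suppose that one does, at the split $(i',i_1,i_2,p)$. An advance changes the letter. So each of the copies $i_1$ and $i_2$ contains positions of $Z$ with both letters, and hence with different marks. By \eqref{eq:const}, all further advances use inner edges. Since every split can be advanced, we obtain an infinite path in the piece, with alternating letters, along which the marks of the two sides differ.

The positions that this path visits infinitely often form a strongly connected set $K$ of last positions of the piece. By Lem.~\ref{lem:hub}, some $q\in K$ is a successor of all members of $K$. Then $(i_1,q)$ and $(i_2,q)$ each have predecessors in $Z$ with both letters. So their marks lie in $\{0,1\}$. As their letters agree, their marks agree, which is a contradiction. This proves the claim.

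Now start from any split, and advance one side until its mark is $n$. The other side then has an odd mark $j\leq n-2$. Advance that side twice. The first side meanwhile reads $b$ and $a$, so its mark becomes $0$ and then $1$. Finally advance the first side $n-1$ times. By the claim and \eqref{eq:const}, it passes through copies with the constant marks $1,\dots,n-1$. These copies are distinct, and by (T2) they belong to positions of $l$. This contradicts the assumption on $l$.
\end{proof}

\section{The incompleteness results, and conclusion}\label{sec:conclusion}

We can now assemble the results.

\begin{theorem}\label{thm:main}
Fix a regular signature of width $w$, and let $k\geq0$. There are bisimilar, closed, 1-free expressions $e_C$ and $e_D$ over $2w+3$ actions, with deterministic charts, such that $e_C\leq e_D$ is not derivable from the set of all inequations of height at most $k$ that are sound for simulation.
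\end{theorem}

\begin{proof}
Take $n=2(2w+1)^{k+1}+2$ in Sect.~\ref{sec:witness}. The expressions have the stated properties by Lem.~\ref{lem:tree}. A derivation would be a chain of steps $e_C=e_0\leq e_1\leq\dots\leq e_N=e_D$. The term $e_N$ is liftable by Prop.~\ref{prop:ends}. By Prop.~\ref{prop:preserve} so are $e_{N-1},\dots,e_0$. But $e_C$ is not liftable, by Prop.~\ref{prop:ends}.
\end{proof}

In the next statement one action $\tau$ may be regarded as silent, where $\tau$ does not occur in $e_C$ and $e_D$. Write $\Rightarrow$ for a sequence of zero or more $\tau$-transitions. A \emph{weak simulation} matches a $\tau$-transition by $\Rightarrow$, another transition $\xrightarrow{a}$ by $\Rightarrow\xrightarrow{a}\Rightarrow$, and termination by termination after $\Rightarrow$.

\begin{corollary}\label{cor:spectrum}
Let $\approx$ be an equivalence on the closed terms of a regular signature that includes bisimilarity and is included in weak simulation equivalence. Let $\mathcal E$ be a set of equations of bounded height, all of whose closed instances hold modulo $\approx$. Then $\mathcal E$ is incomplete for $\approx$, already on 1-free closed expressions.
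\end{corollary}

\begin{proof}
Replace $\tau$ by $1$ in all terms. This preserves derivations and heights, and it leaves $e_C$ and $e_D$ unchanged. By Thm.~\ref{thm:main} it suffices to show that it turns a weak simulation $R$ between the two sides of a law into a simulation.

The chart of a term after the replacement consists of the start vertex and the positions with letters other than $\tau$. Its transitions are the paths $\Rightarrow\xrightarrow{a}$, and a vertex terminates if it did so after $\Rightarrow$. Relate $p$ to $q$ if $p\mathrel R\tilde q$ for some $\tilde q$ with $q\Rightarrow\tilde q$. This relation is a simulation between the new charts.
\end{proof}

The corollary covers bisimilarity, the nested simulation equivalences, ready simulation equivalence, and simulation equivalence \cite{vG}, as well as rooted branching and rooted weak bisimilarity. It also covers axiomatizations that are formulated within the 1-free fragment. In particular, the fixed-point rule in the complete systems of \cite{GF} and \cite{Gra} cannot be replaced by equations of bounded height. Nor does it help to adopt all sound equations that have a side $(x_1+\dots+x_n)^*$ or $(x_1+\dots+x_n)^*\cdot 0$, whatever their other sides may be.

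\begin{theorem}\label{thm:one}
No finite set of equations over the standard signature that are sound for bisimilarity derives all of the valid equations $h_n=(a+b)^*$. So regular expressions with $1$ and without $0$ have no finite equational axiomatization modulo bisimilarity, already for closed terms over two actions.
\end{theorem}

\begin{proof}
Choose an odd $n\geq3$ such that both sides of all given equations have fewer than $n-1$ positions. By Prop.~\ref{prop:mark}, every closed term that is provably equal to $h_n$ is markable. The term $(a+b)^*$ is not.
\end{proof}

The same proof applies with $e\bs1$ in place of $e^*$, since these terms have the same chart. Fokkink and Zantema \cite{FZ} proved that terms built with $+$, $\cdot$, and ${}\bs$ alone have a finite complete equational axiomatization. Together with Sewell's result \cite{Sew} for the constant $0$, which also follows from Cor.~\ref{cor:spectrum}, this gives a full classification.

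\begin{corollary}
Extend the operators $+$, $\cdot$, and ${}\bs$ by a subset of $\{0,1\}$. Bisimilarity of the resulting closed terms has a finite equational axiomatization if and only if this subset is empty.
\end{corollary}

We have shown that the two classical ways of axiomatizing the Kleene star part company in branching-time semantics. A fixed-point rule for one unknown is complete for bisimilarity, as it is for languages. But equations have to reproduce, on both of their sides, loop structures of unbounded depth. Group equations succeed for languages and for $\mu$-expressions, where every finite automaton can be written as a term. With any finite supply of regular operators, the graph of pairs of a suitable witness escapes the syntax, and no axiomatization of bounded height remains.

Our argument uses simulations in order to carry cores across a step. It therefore says nothing about failure and readiness semantics, which lie outside the range of Cor.~\ref{cor:spectrum}. We leave open whether these semantics have axiomatizations of bounded height, and whether bisimilarity has one for expressions with $1$ and without $0$.

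\appendix
\section{Appendix: omitted proofs}

\subsection{Proofs in Section~\ref{sec:prelims}: Preliminaries}

\begin{proof}[Proof of Lem.~\ref{lem:comp}]
The automaton $G(L\sigma)$ arises from $G(L)$ by replacing the edge of each position $i$ by $G(P_i)$. A path can enter this subautomaton only at its entry, and leave it only at its exit.

Consider a path of empty edges from $(i,p)$ to $(j,q)$. If it stays inside $G(P_i)$, then it witnesses an inner edge. Otherwise it runs from $p$ to the exit of $G(P_i)$, and it ends by running from the entry of $G(P_j)$ to $q$. In between it uses empty edges of $G(L)$, and crosses subautomata from entry to exit. Such a crossing is possible exactly for the nullable pieces, and these are exactly the crossings that the added summands $1$ provide in $G(L^\sigma)$. So the path witnesses an outer edge. Conversely, inner and outer edges yield paths of empty edges. The same decomposition applies to paths that begin at the entry of $G(L\sigma)$ or end at its exit.
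\end{proof}

\begin{proof}[Proof of Lem.~\ref{lem:step}]
Let $S_0$ be a simulation from $l'$ to $l$. Let $S$ consist of the pair of start vertices, the pairs of positions in $S_0$, and the identity on the context positions.

Apply Lem.~\ref{lem:comp} to $E$, with the hole as a variable. If $l'$ is nullable, then so is $l$. So the edges, first positions, last positions, and nullability of the context are preserved when passing from $l'$ to $l$. Edges within $l'$ are matched by $S_0$. An edge that enters $l'$ does so at a first position, and is matched because $S_0$ relates the start vertices. An edge that leaves $l'$, or termination in $l'$, occurs at a last position, and is matched because $S_0$ preserves termination. Hence $S$ is a simulation from $E[l']$ to $E[l]$.

A transition of $A'$ is a path of $E[l']$ whose intermediate positions have nullable pieces. Likewise, a vertex of $A'$ terminates if a path through such positions leads from it to a terminating vertex of $E[l']$. The same holds for $A$ and $E[l]$. Since $S$ preserves letters, such paths are matched step by step. This proves (i), and (ii) follows by Lem.~\ref{lem:comp}. For a bisimulation $S_0$, apply the same argument to its converse as well.

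For (iii), apply Lem.~\ref{lem:comp} to $E$ with $l^\sigma$ substituted for the hole. The edges between law positions are those of $l^\sigma$, together with all edges from last to first positions of $l^\sigma$ if the hole has an edge to itself. In the latter case they are the edges of $(l^\sigma)^*$. The argument for $l'^\sigma$ is the same.
\end{proof}

\subsection{Proofs in Section~\ref{sec:witness}: The witnesses, and lifts of their cores}

\begin{proof}[Proof of Lem.~\ref{lem:tree}]
Let $u$ be a child of $v$. We show, by induction on the subtree at $u$, that $N(u,[u,v])$ has the following properties. Its positions are the transitions that start in this subtree. The first ones are those that start at $u$, and the last ones are those from $u$ to $v$. It is not nullable. There is an edge $p\to q$ exactly if $q$ starts where $p$ ends.

This is clear if $u$ is a leaf. Otherwise, for each child $u'$ of $u$, the product $[u,u']\cdot N(u',[u',u])$ adds the edges from the transitions that lead from $u$ to $u'$ to the transitions that start at $u'$. The binary star then adds the edges from the transitions that return to $u$ from a child to all transitions that start at $u$. It also makes the latter transitions first, and those in $[u,v]$ last.

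At the root the same computation applies with $0$ in place of $[u,v]$, which leaves no last position. Mapping the start vertex to the root, and each position to the vertex where it ends, is then a functional bisimulation onto $T$.
\end{proof}

\end{document}
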